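\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\K{\mathbb K}
\newcommand\ee{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\M{\mathcal M}
\newcommand\J{\mathcal J}
\newcommand\Lc{\mathcal L}
\newcommand\Rc{\mathcal R}
\newcommand\Ec{\mathcal E}
\newcommand\ut{\mathrm u}
\newcommand\st{\mathrm s}
\newcommand\tom{\tilde\omega}
\newcommand\tLa{\tilde\Lambda}
\newcommand\tf{\tilde f}
\newcommand\sca[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the exponentially small splitting of separatrices\\
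for 3D whiskered tori with cubic frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a pendulum coupled to three rotors, with a coupling of size $\mu=\eps^r$, $r>3$, and a whiskered torus with frequency vector $\omega/\sqrt\eps$, where the components of $\omega$ span a complex cubic field. Delshams, Gonchenko and Guti\'errez proved that the maximal splitting distance between its whiskers is of order $\mu\eps^{-1/3}\exp\{-C_0h_1(\eps)/\eps^{1/6}\}$, with $h_1$ bounded and quasiperiodic in $\ln\eps$. We give a short proof of this theorem. We identify $C_0h_1(\eps)$ with the length of the shortest nonzero integer vector in an explicit norm. The properties of $h_1$ then follow from the action of a unit of the field, and the size of the Melnikov function follows from a packing argument. The Poincar\'e--Melnikov approximation is justified by one contraction and one weighted Fourier estimate. The only external results used are Dirichlet's unit theorem and the classical KAM theorem.

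\medskip
\noindent\emph{Keywords}: splitting of separatrices, Melnikov integrals, cubic frequency vectors, geometry of numbers

\medskip
\noindent\emph{AMS subject classification}: 37J40, 70H08
\end{abstract}

\section{Introduction and setup}

\subsection{Background and state of the art}

Near a simple resonance of a nearly-integrable Hamiltonian, whiskered tori have fast frequencies, and the splitting of their whiskers is exponentially small. With two or more frequencies, the exponent depends on the small divisors. This was studied by Sim\'o \cite{Simo}, and asymptotic estimates for the golden mean were proved in \cite{DGJS,DG04}. For two frequencies, continued fractions locate the largest harmonics of the Melnikov function.

The case of three frequencies spanning a complex cubic field was announced by Delshams, Gonchenko and Guti\'errez in \cite{DGG14} and treated in \cite{DGG}. Their proof sorts the integer vectors into resonant sequences and computes the asymptotics of each sequence. It then studies how the graphs of the resulting exponents intersect, interpolates their minimum by a function on a torus, and deals separately with the values of $\eps$ at which the dominant harmonic changes. For the error of the Poincar\'e--Melnikov method it refers to the flow-box theory of \cite{DGS} and to the arguments of \cite{DG04}. We know of no other proof.

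The proof given here rests on two observations.

First, the exponent of the $k$-th Melnikov harmonic is a \emph{norm} of $k$, so the dominant harmonic is a shortest lattice vector. One does not have to know which vector it is, or whether it is unique. This removes the resonant sequences, the intersections and the transition values.

Second, the difference of the generating functions of the whiskers solves a linear transport equation, and its exponential smallness can be read from this equation with a suitable weight on the Fourier coefficients. No vector field has to be straightened. Moreover, only harmonics with $|k|=O(\eps^{-1/6})$ matter, and for them the divisors $\sca k\omega/\sqrt\eps$ are large. So the KAM theorem is needed only on a strip of fixed width. In this way Section~\ref{sec:just} proves the error bound that \cite{DGG} takes from \cite{DGS,DG04}.

Several ingredients are classical. Describing Diophantine properties by shortest vectors along a diagonal flow goes back to Hermite and Minkowski. It is now known as Dani's correspondence \cite{Dani}, and was used in KAM theory in \cite{KLM}. Unimodular matrices with eigenvector $\omega$ were used by Koch \cite{Koch} and in \cite{DGG}. Complex parameterizations of the whiskers are due to Lazutkin \cite{Laz}. The transport equation comes from Sauzin \cite{Sauzin} and Lochak, Marco and Sauzin \cite{LMS}. These works, like the recent paper \cite{Gul} on one fast and one slow frequency, straighten its characteristic vector field. The weight \eqref{eq:W} below replaces that step.

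\subsection{Setup}

Let $\omega=(1,\Omega,\widetilde\Omega)\in\R^3$ be a basis over $\Q$ of a cubic field $\K=\Q(\Omega)$, where the two conjugates of $\Omega$ are not real. Put $\omega_\eps=\omega/\sqrt\eps$ and $\T=\R/2\pi\Z$. For $(x,y,\varphi,I)\in\T\times\R\times\T^3\times\R^3$ consider
\begin{equation}\label{eq:H}
\begin{aligned}
H&=\sca{\omega_\eps}I+\tfrac12\sca{\Lambda I}I+\tfrac12y^2+\cos x-1+\mu f(\varphi)\cos x,\\
f(\varphi)&=\sum_{k\in\mathcal Z}\ee^{-\rho|k|}\cos(\sca k\varphi-\sigma_k).
\end{aligned}
\end{equation}
Here $\rho>0$, the phases $\sigma_k$ are arbitrary, and $\mathcal Z$ contains one vector of each pair $\pm k\in\Z^3$. The matrix $\Lambda$ is symmetric and satisfies the isoenergetic condition $\det\left(\begin{smallmatrix}\Lambda&\omega\\ \omega^\top&0\end{smallmatrix}\right)\ne0$. The product $\sca\cdot\cdot$ is bilinear, also on $\C^3$, and $|\cdot|$ is the Euclidean or Hermitian norm. We write
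\[
\kappa=\eps^{1/6},\qquad\text{so that}\qquad \omega_\eps=\kappa^{-3}\omega,\qquad \mu=\eps^r=o(\kappa^{18})\quad\text{for }r>3.
\]
The notation $A\preceq B$ means $A\le CB$ with $C$ independent of $\eps$, and $A\sim B$ means $A\preceq B\preceq A$.

For $\mu=0$, the torus $x=y=0$, $I=0$ has the homoclinic whisker
\[
\mathcal W_0:\quad(x_0(s),y_0(s),\theta,0),\qquad x_0(s)=4\arctan\ee^s,\quad y_0(s)=2\sech s.
\]

For $\mu\ne0$ the manifold $x=y=0$ is still invariant. On it, with $Y=\sqrt\eps\,I$, we have $\eps H=\sca\omega Y+\frac12\sca{\Lambda Y}Y+\eps\mu f(\varphi)$. We use the \emph{isoenergetic KAM theorem} (see \cite{BH,DG96}) in the following form. Let $\omega$ be Diophantine (see \eqref{eq:dio}), $\Lambda$ as above, and $f$ real analytic. There is $\rho_1\in(0,\rho)$ such that, for all small $\nu$, the Hamiltonian $\sca\omega Y+\frac12\sca{\Lambda Y}Y+\nu f$ has a real analytic invariant torus $(\varphi,Y)=(\theta+g(\theta),q(\theta))$ with flow $\dot\theta=b\omega$, where $g$, $q$ and $b-1$ are $O(\nu)$ for $|\im\theta|\le\rho_1$.

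Taking $\nu=\eps\mu$, we obtain an invariant torus of $H$,
\begin{equation}\label{eq:torus}
\begin{gathered}
x=y=0,\quad\varphi=\theta+g(\theta),\quad I=p(\theta),\qquad\dot\theta=\tom:=b\,\omega_\eps,\\
|g|,\ |p|,\ |b-1|\preceq\mu\quad\text{for }|\im\theta|\le\rho_1 .
\end{gathered}
\end{equation}
What follows holds for any torus satisfying \eqref{eq:torus}.

The splitting of its whiskers is measured along the actions, on a section. Let $(S,\psi,\J)$ be coordinate functions with values in $\R\times\T^3\times\R^3$, defined near the part $|s|\le1/2$ of the whiskers. They may depend on $\eps$, and a neighbourhood whose width is a power of $\eps$ is enough. We assume only that, as $\eps\to0$, they approach in $C^1$ a fixed map $(S_0,\psi_0,I)$ such that $(S_0,\psi_0)=(s,\theta)$ on $\mathcal W_0$. The unstable and stable whiskers will be shown to be graphs $\J=\J^{\ut,\st}(S,\psi)$, and the \emph{splitting function} is
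\[
\M(\psi)=\J^\ut(0,\psi)-\J^\st(0,\psi).
\]
The simplest choice is $(x_0^{-1}(x),\varphi,I)$, for which $\M$ is the difference of the actions on the section $x=\pi$. The flow-box coordinates of \cite{DGS}, used in \cite{DGG}, are another choice: they are a small perturbation of those of the unperturbed system, whose action is $I$.

\subsection{Main result}

In Section~\ref{sec:arith} we attach to $\omega$ a unit $\lambda>1$ of $\K$, an irrational number $\phi\in(0,1)$, and constants $\delta\in(0,1)$ and $\gamma^*>0$. In terms of them, put
\begin{equation}\label{eq:const}
\begin{gathered}
C_0=\tfrac32(\pi\rho^2\gamma^*)^{1/3},\qquad J_0^-=(1-\delta)^{1/3},\\
J_1^+=\frac{(1+\delta)^{1/3}}3\Big[2\Big(\frac{\sqrt\lambda+1}{2\lambda}\Big)^{1/3}+\Big(\frac{2\lambda}{\sqrt\lambda+1}\Big)^{2/3}\Big].
\end{gathered}
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{DGG}}]\label{thm:main}
Let $\mu=\eps^r$ with $r>3$. For all sufficiently small $\eps$,
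\begin{equation}\label{eq:main}
\max_{\T^3}|\M|\sim\frac\mu{\eps^{1/3}}\exp\Big\{-\frac{C_0h_1(\eps)}{\eps^{1/6}}\Big\},
\end{equation}
where $h_1$ is defined in \eqref{eq:h1}. As a function of $\zeta=-\ln\eps/(3\ln\lambda)\in\R$, it has the following properties.
\begin{itemize}
\item[\rm(a)] It satisfies $J_0^-\le h_1\le J_1^+$.
\item[\rm(b)] It is continuous, and every compact interval splits into finitely many intervals on which it is analytic and convex.
\item[\rm(c)] It is quasiperiodic: $h_1=\Upsilon(\zeta,\phi\zeta)$, with $\Upsilon$ continuous on $\R^2/\Z^2$.
\item[\rm(d)] Its infimum is $J_0^-$, and it is not periodic on any half-line.
\end{itemize}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The function $h_1$ and the constants are those of \cite{DGG}; see the remark after \eqref{eq:h1}. Property (c) is the meaning given in \cite[\S3.3]{DGG} to quasiperiodicity in $\ln\eps$ with frequencies $3\ln\lambda$ and $3\ln\lambda\cdot\phi$.
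\item The proof uses only $\mu=o(\kappa^{16})$, so it also works for $r>8/3$.
\end{enumerate}

\noindent\textbf{\emph{Organization of the paper.}}
Section~\ref{sec:arith} contains the arithmetic. In Section~\ref{sec:est} we prove (a)--(d) and find the size of the Melnikov function. In Section~\ref{sec:just} we bound the error term and deduce \eqref{eq:main}.

\section{Arithmetic of cubic frequencies}\label{sec:arith}

\subsection{Coordinates adapted to the cubic field}

Let $\alpha\mapsto\alpha'$ be one of the two non-real embeddings of $\K$, applied to vectors componentwise. Every irrational $\alpha\in\K$ generates $\K$, so
\begin{equation}\label{eq:real}
\alpha'\in\R\quad\Longrightarrow\quad\alpha\in\Q .
\end{equation}

Let $\omega^*\in\K^3$ be the basis dual to $\omega$ for the trace form, and put $V=(\omega^*)'$. The relations $\operatorname{Tr}(\omega_i^*\omega_j)=\delta_{ij}$ say that the matrix with columns $\omega^*,V,\overline V$ is the inverse of the matrix with rows $\omega,\omega',\overline{\omega'}$. Hence, for $k\in\R^3$,
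\begin{equation}\label{eq:dec}
k=\sca k\omega\,\omega^*+Pk,\qquad Pk:=2\re\big(\sca k{\omega'}V\big).
\end{equation}
Define
\[
\delta=|\sca VV|/|V|^2 .
\]
We have $\delta>0$, because $\sca VV$ is the conjugate of the nonzero number $\sca{\omega^*}{\omega^*}\in\K$. We have $\delta<1$ by the Cauchy--Schwarz inequality, because $V$ and $\overline V$ are independent.

Choose $c\in\C$ with $c^2=2\sca VV/\delta$, so that $|c|^2=2|V|^2$, and put
\[
d_k=\sca k\omega,\qquad z_k=c\sca k{\omega'},\qquad |z|_\delta^2=(1+\delta)(\re z)^2+(1-\delta)(\im z)^2 .
\]
The map $k\mapsto(d_k,z_k)$ is an isomorphism $\R^3\to\R\times\C$. Expanding the square in \eqref{eq:dec} gives
\begin{equation}\label{eq:P}
|Pk|^2=|z_k|^2+\delta\re z_k^2=|z_k|_\delta^2 .
\end{equation}

We also need a unit. \emph{Dirichlet's unit theorem} for orders \cite[Ch.~2, \S4]{BS} states, for a field with one real and two non-real embeddings, that the $\alpha\in\K$ which map $\Z+\Z\Omega+\Z\widetilde\Omega$ onto itself by multiplication form a group $\{\pm\lambda^n:n\in\Z\}$, with $\lambda>1$. Thus $T\omega=\lambda\omega$ for a unimodular matrix $T$, and $\lambda|\lambda'|^2=\det T=1$. Write $\lambda'=\lambda^{-1/2}\ee^{\ii\pi\phi}$, choosing the embedding so that $0\le\phi\le1$.

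\begin{lemma}\label{lem:lattice}
Let $\Gamma=\{(d_k,z_k):k\in\Z^3\setminus\{0\}\}$.
\begin{itemize}
\item[\rm(i)] The minimum $\gamma^*=\min_\Gamma|d|\,|z|^2$ exists and is positive.
\item[\rm(ii)] The map $(d,z)\mapsto(\lambda d,\lambda^{-1/2}\ee^{\ii\pi\phi}z)$ is a bijection of $\Gamma$.
\item[\rm(iii)] The number $\phi$ is irrational.
\end{itemize}
\end{lemma}

\begin{proof}
The number $|d_k||z_k|^2/|c|^2$ is the absolute value of the field norm of $d_k\ne0$. These norms are nonzero rationals with a common denominator, which gives (i). The map in (ii) is $k\mapsto T^\top k$. If $\phi$ were rational, some $(\lambda^n)'$ with $n\ge1$ would be real. By \eqref{eq:real}, $\lambda^n$ would be rational, and so $\lambda^n=|\lambda'|^n=\lambda^{-n/2}$, which is false.
\end{proof}

Since $|z_k|\preceq|k|$, part (i) gives the Diophantine condition
\begin{equation}\label{eq:dio}
|\sca k\omega|\succeq|k|^{-2},\qquad k\in\Z^3\setminus\{0\}.
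\end{equation}

\subsection{Example: the cubic golden vector}

Let $\Omega^3=1-\Omega$ and $\omega=(1,\Omega,\Omega^2)$. Then $\omega^*=(1+\Omega^2,\Omega,1)/(1+3\Omega^2)$ and the least norm is $1$. We get $\gamma^*=2|V|^2\approx0.48675$ and $\delta\approx0.28945$, in agreement with \cite[\S2.3]{DGG}.

\section{Finding the asymptotic estimate}\label{sec:est}

\subsection{The exponent as a lattice minimum}

Define a norm on $\R^3$, and the function $h_1$, by
\begin{equation}\label{eq:h1}
\|k\|_\eps=\rho\kappa\,|z_k|_\delta+\frac\pi2\kappa^{-2}|d_k|,\qquad
h_1(\eps)=\frac1{C_0}\min_{k\in\Z^3\setminus\{0\}}\|k\|_\eps .
\end{equation}

\noindent\textbf{Remark.}
Here is the translation to the notation of \cite{DGG}. The matrix $T$ is its principal Koch matrix, and $\omega^*$, $V$ are its eigenvectors $u_1$, $u_2+\ii u_3$, up to scaling. So $\lambda$, $\phi$ and $\delta$ are the same. For $k=s(q,n)$ in a resonant sequence, its quantities are $K_qb_{s(q,n)}\lambda^n=|Pk|^2$ and $\gamma_q^*=|d_k||z_k|^2$. Hence $\gamma^*$ is the same, and its functions $g_k^*(\eps)$ equal $\|k\|_\eps/C_0$. In \cite{DGG} the minimum is restricted to $|d_k|<1/2$. By (a), a minimizer in \eqref{eq:h1} has $|d_k|\preceq\kappa^2$, so the restriction has no effect for small $\eps$. We drop it so that (a)--(d) hold for all $\eps>0$.

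\begin{proof}[Proof of Theorem~\ref{thm:main}\/{\rm(a)--(d)}]
(a) By the inequality of arithmetic and geometric means, for $k\in\Z^3\setminus\{0\}$,
\begin{equation}\label{eq:amgm}
\|k\|_\eps\ge\tfrac32\big(\pi\rho^2|d_k|\,|z_k|_\delta^2\big)^{1/3}\ge C_0(1-\delta)^{1/3}.
\end{equation}
For the upper bound, fix $(d,z)\in\Gamma$ with $|d||z|^2=\gamma^*$. By Lemma~\ref{lem:lattice}(ii), for every $j\in\Z$,
\[
C_0h_1\le\rho\kappa(1+\delta)^{1/2}\lambda^{-j/2}|z|+\frac\pi2\kappa^{-2}\lambda^j|d|=C_0(1+\delta)^{1/3}\,\mathcal C(t+j).
\]
Here $\mathcal C(t)=(2\lambda^{-t/2}+\lambda^t)/3$, and $t$ is defined by $\frac\pi2\kappa^{-2}|d|=\frac13C_0(1+\delta)^{1/3}\lambda^t$. The function $\mathcal C$ is convex, and $\mathcal C(t_0-1)=\mathcal C(t_0)$ when $\lambda^{3t_0/2}=2\lambda/(\sqrt\lambda+1)$. Choosing $j$ with $t+j\in[t_0-1,t_0]$, we get $h_1\le(1+\delta)^{1/3}\mathcal C(t_0)=J_1^+$.

(b) We have $\kappa=\lambda^{-\zeta/2}$. For $\zeta$ in a compact interval, only finitely many $k$ can realize the minimum in \eqref{eq:h1}. Each contributes a function $A\lambda^{-\zeta/2}+B\lambda^\zeta$ with $A,B>0$. Such functions are analytic and convex, and two different ones meet at most once.

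(c) Put
\[
\Upsilon(a_1,a_2)=\frac1{C_0}\min_{(d,z)\in\Gamma}\Big(\rho\lambda^{-a_1/2}\big|\ee^{\ii\pi(\phi a_1-a_2)}z\big|_\delta+\frac\pi2\lambda^{a_1}|d|\Big).
\]
Locally this is a finite minimum, so $\Upsilon$ is continuous. It is $1$-periodic in $a_2$ because $|-z|_\delta=|z|_\delta$, and in $a_1$ by Lemma~\ref{lem:lattice}(ii). By definition, $\Upsilon(\zeta,\phi\zeta)=h_1$.

(d) As in \eqref{eq:amgm}, $\Upsilon\ge J_0^-$. Equality is attained: take $(d,z)$ with $|d||z|^2=\gamma^*$, choose $a_2-\phi a_1$ to make the rotated $z$ imaginary, and choose $a_1$ to give equality between the means. Since $\phi$ is irrational, the infimum of $h_1$ on every half-line is $J_0^-$.

If $h_1$ were periodic on a half-line, it would take this value infinitely often. Since $\delta>0$, equality in \eqref{eq:amgm} requires $z_k\in\ii\R$ and $|d_k||z_k|^2=\gamma^*$, and then $k$ determines $\eps$. If $k$ and $l$ are two such vectors, $(d_k/d_l)'=z_k/z_l$ is real. So $d_k/d_l$ is rational, with $|d_k/d_l|^3=1$, and $k=\pm l$. Thus $h_1=J_0^-$ for at most one $\eps$.
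\end{proof}

\subsection{Size of the Melnikov function}

We compute the Melnikov potential with the frequency $\tom$ of the perturbed torus. Since $1-\cos x_0=2\sech^2$, it is
\[
L(\theta)=2\int_\R\sech^2t\;f(\theta+\tom t)\dd t=\sum_{k\in\Z^3}L_k\ee^{\ii\sca k\theta}.
\]
Put
\[
\nu_k=\sca k\tom,\qquad\beta_k=\rho|k|+\frac\pi2|\nu_k|,\qquad m=\min_{k\in\Z^3\setminus\{0\}}\beta_k .
\]
From $\int_\R\sech^2t\,\ee^{\ii\nu t}\dd t=\pi\nu/\sinh(\pi\nu/2)$ we get, uniformly in $k\ne0$,
\begin{equation}\label{eq:Lk}
|L_k|=\frac{\pi|\nu_k|\,\ee^{-\rho|k|}}{\sinh(\pi|\nu_k|/2)}\sim(1+|\nu_k|)\,\ee^{-\beta_k}.
\end{equation}

\begin{lemma}\label{lem:mel}
We have $m=C_0h_1(\eps)/\kappa+O(\kappa^2)$, and in particular $m\sim\kappa^{-1}$. Moreover,
\[
\max|\nabla L|\sim\kappa^{-2}\ee^{-m},\qquad\max|\sca\tom{\nabla L}|\preceq\kappa^{-2}\ee^{-m}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dec} and \eqref{eq:P}, $\big||k|-|z_k|_\delta\big|\preceq|d_k|\preceq\kappa^2\|k\|_\eps$. Since $b=1+O(\mu)$, it follows that $\kappa\beta_k=(1+O(\kappa^3))\|k\|_\eps$ uniformly in $k$. This gives the formula for $m$.

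Let $\beta_k=m$. Then $|k|,|\nu_k|\preceq\kappa^{-1}$, while $|\nu_k||k|^2\succeq\kappa^{-3}$ by \eqref{eq:dio}. So $|k|\sim|\nu_k|\sim\kappa^{-1}$. A function is at least as large as each of its Fourier coefficients, whence $\max|\nabla L|\ge|k||L_k|\sim\kappa^{-2}\ee^{-m}$.

For the upper bounds, note that $k\mapsto\beta_k$ is a norm on $\R^3$. Its open balls of radius $m/2$ centred at the integer points are disjoint. Comparing volumes, at most $(2j+3)^3$ integer points have $\beta_k<(j+1)m$. Therefore
\[
\sum_{k\ne0}(|k|+|\nu_k|)|L_k|\preceq\sum_{k\ne0}\beta_k^2\ee^{-\beta_k}\le\sum_{j\ge1}(2j+3)^3(j+1)^2m^2\ee^{-jm}\preceq m^2\ee^{-m}.\qedhere
\]
\end{proof}

\section{Justification of the estimate}\label{sec:just}

It remains to show that the splitting is $\mu\nabla L$ up to an error $o(\Ec)$, where
\[
\Ec=\mu\kappa^{-2}\ee^{-m}.
\]

\subsection{Norms and the perturbed torus}

The torus \eqref{eq:torus} is Lagrangian. Indeed, the pullback of the symplectic form to it is exact, and has constant coefficients because it is invariant under a minimal linear flow. So the change
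\[
\varphi=\theta+g(\theta),\qquad I=p(\theta)+G(\theta)^{-\top}J,\qquad G=\mathrm{Id}+Dg,
\]
is symplectic. Up to a constant, it takes $H$ to
\begin{equation}\label{eq:nf}
H=\sca\tom J+\tfrac12\sca{\tLa(\theta)J}J+\tfrac12y^2-(1-\cos x)\big(1+\mu\tf(\theta)\big),
\end{equation}
where $\tLa=G^{-1}\Lambda G^{-\top}$ and $\tf=f(\theta+g(\theta))$.

We need the analyticity width $\rho$ only for harmonics larger than $\ee^{-m}$. Accordingly, for $j=1,\dots,4$ and $u=\sum u_k\ee^{\ii\sca k\theta}$ (scalar, vector or matrix valued), put
\[
w_j(k)=\min\{\rho|k|,\ m+\rho_1|k|/2\}-j\kappa|k|,\qquad\|u\|_j=\sum_k|u_k|\,\ee^{w_j(k)}.
\]
The weight $w_j$ is a concave increasing function of $|k|$ vanishing at $0$, hence subadditive. So $\|\cdot\|_j$ is a Banach algebra norm. It dominates the supremum on $|\im\theta|\le\rho_1/4$.

Expand $u$ in Fourier series and use $\|\ee^{\ii\sca k\xi}\|_{j+1}\le\ee^{|k|\|\xi\|_{j+1}}$. For $a\in\R^3$ and derivatives of any fixed order $n\ge0$, this gives
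\begin{equation}\label{eq:comp}
\|(D^nu)(\theta+a+\xi(\theta))\|_{j+1}\preceq\kappa^{-n}\|u\|_j\qquad\text{if }\|\xi\|_{j+1}\le\kappa/2 .
\end{equation}
Also $\|f\|_1\le\sum_k\ee^{-\kappa|k|}\preceq\kappa^{-3}$. Finally, let $K=4m/\rho_1\sim\kappa^{-1}$. Then
\begin{equation}\label{eq:K}
m\le w_j(k)\le\tfrac34\rho_1|k|\qquad\text{for }|k|>K .
\end{equation}

\begin{lemma}\label{lem:torus}
$\|\tLa\|_3\preceq1$, \ $\|\tf\|_3\preceq\kappa^{-3}$ \ and \ $\|\tf-f\|_3\preceq\mu\kappa^{-8}$.
\end{lemma}

\begin{proof}
By \eqref{eq:comp} and a Neumann series for $G^{-1}$, it is enough to show that $\|g\|_2\preceq\mu\kappa^{-4}$.

For $0\le m'\le m$, let $N(m')$ be the norm $\|g\|_2$ computed with $m'$ in place of $m$ in the weight. The estimate \eqref{eq:comp} and the bound on $f$ hold for these norms too. By \eqref{eq:torus}, $|g_k|\preceq\mu\ee^{-\rho_1|k|}$. So $N$ is continuous, $N(0)\preceq\mu$, and by \eqref{eq:K} the harmonics with $k=0$ or $|k|>K$ contribute $O(\mu)$ to $N(m')$.

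For $0<|k|\le K$, \eqref{eq:dio} gives $|\nu_k|\succeq\kappa^{-3}K^{-2}\sim\kappa^{-1}$, so $|\nu_k|\ge1$. On the torus $\ddot\varphi=-\mu\Lambda\nabla f(\varphi)$, that is, $\nu_k^2g_k=\mu\Lambda\,[\nabla f(\theta+g)]_k$. By \eqref{eq:comp}, $N(m')\le\kappa/2$ thus implies $N(m')\preceq\mu\kappa^{-4}=o(\kappa)$. By continuity this bound holds up to $m'=m$.
\end{proof}

From now on $\|\cdot\|=\|\cdot\|_4$.

\subsection{The whiskers on a complex strip}

Let $\mathcal D=\{s\in\C:|\re s|<1,\ |\im s|<(\pi-\kappa)/2\}$, and put
\[
\Lc(s,\theta)=2\int_\R\sech^2(s+t)\,f(\theta+\tom t)\dd t=\sum_kL_k\,\ee^{\ii\sca k\theta-\ii\nu_ks}.
\]
For real $s$ this is $L(\theta-\tom s)$.

\begin{lemma}\label{lem:whisk}
The whiskers are given by $x=x_0(s)$, $y=y^{\ut,\st}(s,\theta)$, $J=J^{\ut,\st}(s,\theta)$, with functions holomorphic for $s\in\mathcal D$, $|\im\theta|<\rho_1/4$. Uniformly in $s\in\mathcal D$,
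\begin{equation}\label{eq:wh}
\|y^{\ut,\st}/y_0-1\|+\|J^{\ut,\st}\|\preceq\mu\kappa^{-6},\qquad
\|J^\ut-J^\st-\mu\,\partial_\theta\Lc\|\preceq\mu^2\kappa^{-14}.
\end{equation}
There is a holomorphic function $\Delta(s,\theta)$, periodic in $\theta$, with $\partial_s\Delta=y_0(y^\ut-y^\st)$ and $\partial_\theta\Delta=J^\ut-J^\st$.
\end{lemma}

\begin{proof}
We construct the unstable whisker. The stable one is obtained in the same way with $t\ge0$. We look for an orbit of \eqref{eq:nf}, defined for real $t\le0$, with
\[
x=x_0(s+t)+u(t),\qquad\text{angles}\quad\theta+\tom t+\xi(t),\qquad u(0)=0,\quad\xi(0)=0,
\]
and $u,J\to0$ as $t\to-\infty$. Below, $x_0$ is evaluated at $s+t$, and $\tf,\tLa$ at $\theta+\tom t+\xi$. The equations of motion are
\begin{align*}
\ddot u-u\cos x_0&=R:=(1+\mu\tf)\sin x-\sin x_0-u\cos x_0,\\
\dot J&=Q:=\mu(1-\cos x)\nabla\tf-\tfrac12\partial_\theta\sca{\tLa J}J,\qquad\qquad\dot\xi=\tLa J .
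\end{align*}
The function $y_0(s+t)$ solves the homogeneous equation for $u$. By variation of constants, it suffices to solve
\begin{equation}\label{eq:fix}
u(t)=-\int_{-\infty}^0\mathcal G(t,t')R(t')\dd t',\qquad J(t)=\int_{-\infty}^tQ,\qquad\xi(t)=\int_0^t\tLa J,
\end{equation}
where $\mathcal G(t,t')=y_0(s+t)\,y_0(s+t')\int_{\max(t,t')}^0y_0(s+t'')^{-2}\dd t''$.

From $|\cosh(a+\ii\tau)|\ge\cos\tau\cosh a$ we get $|y_0(s+t)|\preceq\kappa^{-1}\ee^{-|t|}$. Also $|y_0(s+t)|^{-1}\preceq\ee^{|t|}$. Hence
\[
|\mathcal G(t,t')|\preceq\kappa^{-2}\ee^{-|t-t'|},\qquad|\sin x_0|+|1-\cos x_0|\preceq\kappa^{-2}\ee^{-|t|}.
\]

Regard $u,J,\xi$ as continuous functions of $t$ with values in the algebra of functions of $\theta$. Put $|u|_*=\sup_t\ee^{|t|/2}\|u(t)\|$, and give the triples the norm
\[
\max\big\{|u|_*,\ \kappa^{-1}|J|_*,\ \sup\nolimits_t\|\xi(t)\|\big\}.
\]
The first integral in \eqref{eq:fix} multiplies $|\cdot|_*$ by at most $O(\kappa^{-2})$, and the other two are bounded operators. At the origin, Lemma~\ref{lem:torus} and \eqref{eq:comp} give $|R|_*\preceq\mu\kappa^{-5}$ and $|Q|_*\preceq\mu\kappa^{-6}$. So the right-hand side of \eqref{eq:fix} sends the origin to a point of norm at most $\eta/2$, with $\eta=C\mu\kappa^{-7}$ and $C$ fixed.

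On the ball of radius $\eta$ we have $\|D^n\tf\|\preceq\kappa^{-3-n}$ and $\|D^n\tLa\|\preceq\kappa^{-n}$, by \eqref{eq:comp}. The addition formulas give $\|\sin x\|+\|1-\cos x\|\preceq\kappa^{-2}\ee^{-|t|/2}$ and $\|\cos x-\cos x_0\|\preceq\kappa^{-2}\eta$. Therefore
\begin{gather*}
\|\partial_uR\|\preceq\kappa^{-2}\eta,\qquad|\partial_\xi R|_*\preceq\mu\kappa^{-6},\qquad
\|\partial_J(\tLa J)\|\preceq1,\qquad|\partial_\xi(\tLa J)|_*\preceq\eta,\\
\|\partial_uQ\|\preceq\mu\kappa^{-6},\qquad|\partial_\xi Q|_*\preceq\mu\kappa^{-7}+\eta^2,\qquad\|\partial_JQ\|\preceq\eta .
\end{gather*}
Thus $R$, $Q$ and $\tLa J$, measured in $|\cdot|_*$, have Lipschitz constants $O(\kappa^{-2}\eta)$, $O(\eta)$ and $O(\kappa)$. The map \eqref{eq:fix} has Lipschitz constant $O(\kappa^{-4}\eta+\kappa)=o(1)$, and so it has a unique fixed point in the ball. The fixed point is holomorphic in $s$, and real for real $(s,\theta)$, because the iterates of the origin are. The real orbits so obtained tend exponentially to the torus. Their points at $t=0$ form a 4-dimensional graph, which is the required piece of the whisker.

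At the fixed point, $|R|_*\preceq\mu\kappa^{-5}$, and $Q$ differs from its value at the origin by $O(\eta^2)$. Replacing $\tf$ by $f$ in that value costs $O(\mu^2\kappa^{-11})$. Hence $\|J^\ut\|\le\kappa\eta$ and
\[
J^\ut=J(0)=2\mu\int_{-\infty}^0\sech^2(s+t)\,\nabla f(\theta+\tom t)\dd t+O(\mu^2\kappa^{-14}).
\]
Differentiating \eqref{eq:fix} at $t=0$ gives
\[
\frac{y^\ut}{y_0(s)}-1=\frac{\dot u(0)}{y_0(s)}=y_0(s)^{-2}\int_{-\infty}^0y_0(s+t)R(t)\dd t=O(\mu\kappa^{-6}).
\]
Together with the stable analogues, this proves \eqref{eq:wh}.

Finally, let $\mathcal S^\ut(s,\theta)$ be the integral of $y\dd x+\sca J{\mathrm d\theta}$ along the orbit, from $t=-\infty$ to $t=0$. All these orbits lie in $H=0$, so the first variation of $\mathcal S^\ut$ consists of boundary terms only. The term at $-\infty$ vanishes: $y$ and $J$ decay, while the variations of $x$ and of the angles are bounded by Cauchy's inequalities. Thus $\mathrm d\mathcal S^\ut=y^\ut y_0\dd s+\sca{J^\ut}{\mathrm d\theta}$. Define $\mathcal S^\st$ likewise, integrating from $+\infty$ to $0$, and take $\Delta=\mathcal S^\ut-\mathcal S^\st$.
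\end{proof}

\subsection{Bound for the error term}

We now improve the error in \eqref{eq:wh} by a factor of order $\kappa^{-1}\ee^{-m}$ on the real domain.

\begin{proposition}\label{prop:err}
For real $|s|<1$ and $\theta\in\T^3$,
\[
|J^\ut-J^\st-\mu\nabla L(\theta-\tom s)|\preceq\mu^2\kappa^{-15}\ee^{-m}=o(\Ec),\qquad|y^\ut-y^\st|\preceq\Ec .
\]
\end{proposition}

\begin{proof}
Subtracting the equations $H=0$ for the two whiskers gives
\[
\frac{y^\ut+y^\st}{2y_0}\,\partial_s\Delta+\big\langle\tom+\tfrac12\tLa(J^\ut+J^\st),\partial_\theta\Delta\big\rangle=0 .
\]
By \eqref{eq:wh} and $|\tom|\sim\kappa^{-3}$, this can be written as
\begin{equation}\label{eq:transport}
\partial_s\Delta+\sca{\tom+v}{\partial_\theta\Delta}=0,\qquad\|v\|\preceq\mu\kappa^{-9}.
\end{equation}
Put $\Rc=\Delta-\mu\Lc$ and $B=\sca v{\partial_\theta\Delta}$. Then $\partial_s\Rc+\sca\tom{\partial_\theta\Rc}=-B$, and $\|\partial_\theta\Rc\|\preceq\mu^2\kappa^{-14}$.

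Fix a real $s\in(-1,1)$ and consider the segment $s+\ii\tau$, $|\tau|\le\tau_0:=\pi/2-\kappa$. Along it, the Fourier coefficients satisfy $\mathrm d\Rc_k/\mathrm d\tau=\nu_k\Rc_k-\ii B_k$. For $k\ne0$ we integrate from the endpoint $\tau_k=\tau_0\operatorname{sign}\nu_k$ and obtain
\begin{equation}\label{eq:duh}
|\Rc_k(\tau)|\le\ee^{-|\nu_k||\tau-\tau_k|}|\Rc_k(\tau_k)|+\int_{-\tau_0}^{\tau_0}\ee^{-|\nu_k||\tau-\tau'|}|B_k(\tau')|\dd\tau' .
\end{equation}

With $\rho'=\rho-4\kappa$, define for $k\ne0$
\begin{equation}\label{eq:W}
W(k,\tau)=\min\Big\{m,\ \min_{l\in\Z^3\setminus\{0\}}\big(\rho'|l|+\rho'|k-l|+(\tau_0-|\tau|)\,|\nu_l|\big)\Big\}.
\end{equation}
The inner expression is the decay of a harmonic $l$ that starts at an endpoint, travels to $\tau$, and is then converted into the harmonic $k$. For nonzero $k,n\in\Z^3$ we have:
\begin{itemize}
\item[(W1)] $W(k,\tau)\le\min\{m,\ \rho'|k|+(\tau_0-|\tau|)|\nu_k|\}$, and so $W(k,\pm\tau_0)\le w_4(k)$;
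\item[(W2)] $W(k,\tau)\le W(n,\tau)+w_4(k-n)$;
\item[(W3)] $W(k,\tau)\le W(k,\tau')+|\nu_k||\tau-\tau'|$;
\item[(W4)] $W(k,0)\ge m-O(1)$.
\end{itemize}
For (W1), take $l=k$ and use $w_4(k)\ge\min\{m,\rho'|k|\}$. The same bound on $w_4$ and the triangle inequality give (W2). For (W3), let $l$ realize the inner minimum at $\tau'$. At $\tau$, use $l$ again if $|\nu_l|\le|\nu_k|$, and use $k$ in its place otherwise. For (W4), note that $\rho'|l|+\tau_0|\nu_l|\ge(1-O(\kappa))\beta_l$ and $\kappa m\sim1$.

Let $[u]_\tau=\sum_{k\ne0}|u_k(\tau)|\,\ee^{W(k,\tau)}$ and $N=\sup_\tau[\Rc]_\tau$, which is finite because $W\le m$. Multiply \eqref{eq:duh} by $\ee^{W(k,\tau)}$ and sum over $k$. By (W3) and (W1),
\[
N\preceq\mu^2\kappa^{-14}+\sup_\tau[B]_\tau .
\]
Since $\partial_\theta\Delta$ has zero mean, (W2) gives
\[
[B]_\tau\le\|v\|\,\big([\partial_\theta\Rc]_\tau+\mu[\partial_\theta\Lc]_\tau\big).
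\]
We bound the two terms. Splitting the sum at $|k|=K$ and using \eqref{eq:K},
\begin{equation}\label{eq:der}
[\partial_\theta\Rc]_\tau\le KN+\|\partial_\theta\Rc\|\preceq\kappa^{-1}N+\mu^2\kappa^{-14}.
\end{equation}
By \eqref{eq:Lk} and (W1),
\[
[\partial_\theta\Lc]_\tau\preceq\sum_k|k|\,(1+|\nu_k|)\,\ee^{-4\kappa|k|-\kappa|\nu_k|}\preceq\kappa^{-5}.
\]
Altogether $N\preceq\mu^2\kappa^{-14}+\mu\kappa^{-10}N$, and hence $N\preceq\mu^2\kappa^{-14}$. Now \eqref{eq:der} at $\tau=0$ and (W4) give $\max_\theta|\partial_\theta\Rc|\preceq\mu^2\kappa^{-15}\ee^{-m}$, which is the first claim.

The second claim follows from the first, \eqref{eq:transport} and Lemma~\ref{lem:mel}:
\[
y_0\,|y^\ut-y^\st|=|\sca{\tom+v}{\partial_\theta\Delta}|\preceq\Ec+\mu^2\kappa^{-18}\ee^{-m}\preceq\Ec .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Let $Z^{\ut,\st}(s,\theta)$ be the points of Lemma~\ref{lem:whisk}, written in the original coordinates, with $s$ real and $|s|\le1/2$. Since $G=\mathrm{Id}+O(\mu)$ and $\J-I\to0$ in $C^1$, Proposition~\ref{prop:err} and Lemma~\ref{lem:mel} give
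\[
|Z^\ut-Z^\st|\preceq\Ec,\qquad\J(Z^\ut)-\J(Z^\st)=\mu\nabla L(\theta-\tom s)+o(\Ec).
\]
By \eqref{eq:torus}, \eqref{eq:wh} and Cauchy's inequalities, $Z^{\ut,\st}$ tend in $C^1$ to the parameterization of $\mathcal W_0$. So the maps $\Psi^{\ut,\st}=(S,\psi)\circ Z^{\ut,\st}$ tend in $C^1$ to the identity, and the whiskers are graphs $\J=\J^{\ut,\st}(S,\psi)$ of slope $o(1)$. As $|\Psi^\ut-\Psi^\st|\preceq\Ec$, we obtain
\[
(\J^\ut-\J^\st)\big(\Psi^\st(s,\theta)\big)=\J(Z^\ut)-\J(Z^\st)+o(\Ec)=\mu\nabla L(\theta-\tom s)+o(\Ec).
\]
The section $S=0$ corresponds under $\Psi^\st$ to a continuous graph $s=s(\theta)$. The map $\theta\mapsto\theta-\tom s(\theta)$ of $\T^3$ is homotopic to the identity, hence onto. By Lemma~\ref{lem:mel},
\[
\max|\M|=\mu\max|\nabla L|+o(\Ec)\sim\Ec\sim\frac\mu{\eps^{1/3}}\exp\Big\{-\frac{C_0h_1(\eps)}{\eps^{1/6}}\Big\}.\qedhere
\]
\end{proof}

\end{document}
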